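\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Permutation characters on non-singular points]{Permutation characters on non-singular points and maximal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an almost simple group with socle $\Omega_{2m+1}(q)$, where $q$ is odd and $m\geq3$, and let $P$ be the stabilizer of a non-singular point of the natural module. We determine all maximal subgroups $M$ of $G$ whose permutation character $1_M^G$ contains $1_P^G$. For $q=3$ the action has rank $3$, and Tong-Viet solved the problem apart from three cases, with socles $PSp_8(3)$, $E_6(3)$ and $E_7(3)$. We show that containment holds in all three. The proof replaces the rank $3$ parameters by the Weil representation of $SL_2(q)$.
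\end{abstract}
\subjclass{Primary 20B15; secondary 20C33, 20E28}
\keywords{permutation characters, orthogonal groups, maximal subgroups}
\maketitle

\section{Introduction}

For a subgroup $H$ of a finite group $G$, let $1_H^G$ be the complex permutation character on the cosets of $H$. We write $1_H^G\leq 1_K^G$ if $1_K^G-1_H^G$ is a character or zero. Let $q=p^f$ be odd, let $V$ be a non-degenerate orthogonal space of dimension $n=2m+1\geq7$ over $\F_q$, and put $L=\Omega(V)$. The \emph{type} $\xi=\pm$ of a non-singular point $\la x\ra$ is the sign of $x^\perp$. The points of type $\xi$ form an orbit $\E_\xi$ of every almost simple group with socle $L$, and $L$ has rank $(q+3)/2$ on it. Let $P$ be a point stabilizer. For $q=3$, Tong-Viet \cite[Theorem 1.1]{TV} found the maximal subgroups $M$ with $1_P^G\leq1_M^G$, up to three undecided cases. Here we give the complete answer for every odd $q$.

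\begin{table}[ht]
\caption{Exceptions with $M\in\mathcal C$}\label{tC}
\begin{tabular}{l|c|c|c|r}\hline
$L$&type of $M$&conditions&$\xi$&Ref\\\hline
$\Omega_n(q)$&$P_k$&$1\leq k\leq m$&$\pm$&\ref{c1}\\
$\Omega_n(q)$&$O_1(q)\perp O_{2m}^{\ep}(q)$&$\ep=-\xi$&$\pm$&\ref{c1}\\
$\Omega_7(3)$&$O_1(3)\wr S_7$&&$+$&\ref{c2}\\
$\Omega_n(3)$&$O_{n/3}(27)$&$3\mid n$&$\pm$&\ref{c3}\\
$\Omega_n(q)$&$O_n(q_0)$&$q=q_0^2$&$\pm$&\ref{c5}\\\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Exceptions with $M\in\mathcal S$}\label{tS}
\begin{tabular}{l|c|c|r}\hline
$L$&socle of $M$&$\xi$&Ref\\\hline
$\Omega_7(q)$&$G_2(q)$&$\pm$&\ref{dense}\\
$\Omega_{13}(3^f)$&$PSp_6(3^f)$&$\pm$&\ref{dense}\\
$\Omega_{25}(3^f)$&$F_4(3^f)$&$\pm$&\ref{dense}\\
$\Omega_7(3)$&$A_9$, $Sp_6(2)$&$\pm$&\ref{seven}\\
$\Omega_7(5)$&$Sp_6(2)$&$+$&\ref{seven}\\\hline
\end{tabular}
\end{table}

\begin{theorem}\label{main}
Let $L=\Omega_{2m+1}(q)$ with $q$ odd and $m\geq3$, and let $L\leq G\leq\Aut(L)$. Let $P$ be the stabilizer in $G$ of a non-singular point of type $\xi$, and let $M$ be a maximal subgroup of $G$ not containing $L$. Then $1_P^G\leq1_M^G$ if and only if $(L,M,\xi)$ appears in neither Table \ref{tC} nor Table \ref{tS}.
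\end{theorem}

\begin{rem}
In particular, containment holds for both types in the three cases left open in \cite[Table 3]{TV}, namely $PSp_8(3)<\Omega_{41}(3)$, $E_6(3)<\Omega_{77}(3)$ and $E_7(3)<\Omega_{133}(3)$. It also holds for ${}^2E_6(3)<\Omega_{77}(3)$. If $M\geq L$, then containment obviously fails.
\end{rem}

The problem comes from the study of curves. If $G$ acts on a compact Riemann surface $X$, then twice the genus $g(X/H)$ is the inner product of $1_H^G$ with the character of $H^1(X,\C)$; see \cite[\S8]{FGM}. This gives the following consequence.

\begin{cor}
In the situation of Theorem \ref{main}, let $G$ act on a compact Riemann surface $X$. If $(L,M,\xi)$ is not in Tables \ref{tC} and \ref{tS}, then $g(X/P)\leq g(X/M)$.
\end{cor}

The corresponding question for singular points was studied by Frohardt, Guralnick and Magaard \cite{FGM} and by Aschbacher, Guralnick and Magaard \cite{AGM}. The criterion of \cite{AGM}, expressed in rank $3$ parameters, is the basis of \cite{TV}. We take from \cite{TV} the idea that one short orbit can force containment, and the plan of going through Aschbacher's classes. The character table of the action on $\E_\xi$ is due to Bannai, Hao and Song \cite{BHS}. The subgroups transitive on $\E_\xi$ are known from \cite{LPS}, and the irreducible groups with two orbits on singular points were classified by Feng and Xiang \cite{FX}.

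Our strategy is as follows. The groups $SL_2(q)$ and $O(V)$ form a dual pair in the sense of Howe (see \cite{GH}), so the constituents of $1_P^G$ on restriction to $L$ are labelled by characters of $SL_2(q)$. One non-trivial constituent is controlled by the orbits on singular points. All the others can be detected by a Fourier estimate, or by the following principle: a non-zero function on $\E_\xi$ whose support is perpendicular to a non-degenerate plane has a non-zero component in each of them. This principle may be applied after passing to $W^\perp/W$ for a totally singular subspace $W$. For groups of Lie type this passage is Harish-Chandra restriction, whose compatibility with the Fourier transform is familiar for Lie algebras \cite{Le}. It lets us treat modules, such as those in the three open cases, on which the orbits are too long for a counting argument.

For $M\in\mathcal S$ we use the classification of finite simple groups and the tables in \cite{BHR,HM,Lu}. The types in Table \ref{tC} are those of \cite{KL}. The column $\xi$ lists the signs for which containment fails, and the last column gives the proposition proving this.

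\section{Preliminaries}

In this section and the next, $V$ has odd dimension $n=2m+1$ and a non-degenerate symmetric form $(\,,)$. We call $Q(v)=(v,v)$ the \emph{norm} of $v$, and put $[k]=(q^k-1)/(q-1)$. The type of a non-singular point depends only on the square class of its norm, so we also speak of the type of $a\in\F_q^*$. A non-degenerate subspace of dimension at least $2$ contains points of both types. The set $\E_0$ of singular points has size $[2m]$, and $|\E_\xi|=q^m(q^m+\xi)/2$. Thus there are $q^{2m}$ non-singular points. By a \emph{plane} we mean a subspace of dimension $2$.

Let $\psi(t)=\exp(2\pi i\Tr_{\F_q/\F_p}(t)/p)$, put $\psi_a(t)=\psi(at)$, and let $\chi$ be the quadratic character of $\F_q^*$. In a non-degenerate space $H$ of dimension $2k$ and sign $\ep$,
\begin{equation}\label{count}
|\{v\in H:Q(v)=c\}|=q^{2k-1}-\ep q^{k-1}+\ep q^k\delta_{c,0}.
\end{equation}
So the Gauss sum $g_H=\sum_{v\in H}\psi(Q(v))$ equals $\ep q^k$. In every dimension $|g_H|=|H|^{1/2}$, and $g_H$ is multiplicative over orthogonal sums.

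Let $e\geq3$. By Zsigmondy's theorem, $q^e-1$ has a \emph{primitive} prime divisor, that is, one modulo which $q$ has order $e$. Such a prime is $1$ modulo $e$. The only other prime which can divide the cyclotomic value $\Phi_e(q)$ is the largest prime divisor of $e$, and it does so at most once. Put
\[
\theta_-=[m],\qquad\theta_+=(q^m+1)/2 .
\]
For $m\geq3$, the primitive prime divisors of $q^m-1$ divide $\theta_-$ and those of $q^{2m}-1$ divide $\theta_+$, in each case to their full power.

Let $\Sigma=SL_2(q)$, and write
\[
u(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\quad
h(t)=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\quad
w=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Let $U=\{u(b)\}\cong\F_q$, and let $B$ be the upper triangular subgroup. We need the irreducible characters of $\Sigma$ on which $-1$ acts as $\chi(-1)$. Two of them, of degree $(q+1)/2$, are the constituents of $\mathrm{Ind}_B^\Sigma\chi$. On restriction to $U$, one of these contains the $\psi_a$ with $a$ a square and the other those with $a$ a non-square. Let $\rho_\xi$ be the one containing the $\psi_a$ with $a$ of type $\xi$. We call the other non-trivial irreducible characters with this central character \emph{generic}. A generic character has degree at least $q-1$, is invariant under $GL_2(q)$, and contains every $\psi_a$ with $a\ne0$ exactly once.

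We also need a standard lemma on algebraic groups.

\begin{lem}\label{closed}
Let $\GG$ be a connected reductive group over $\overline\F_q$ with maximal torus $T$, and let $Z$ be the zero weight space of a rational $\GG$-module.

\textup{(i)} The orbit of every $z\in Z$ is closed.

\textup{(ii)} Let $\tau$ be a cocharacter of $T$ with centralizer $\LL$, and let $\mathcal Z\subseteq Z$ be stable under $N_\GG(T)$. If $y\in\GG\mathcal Z$ has no component of negative $\tau$-weight, then its component $y_0$ of $\tau$-weight zero lies in $\LL\mathcal Z$.
\end{lem}

\begin{proof}
The orbit of $z$ under a Borel subgroup containing $T$ is an orbit of a unipotent group, so it is closed. The flag variety is complete, and (i) follows.

In (ii), let $y\in\GG z$ with $z\in\mathcal Z$. Then $y_0=\lim_{t\to0}\tau(t)y$ lies in $\GG z$. Its stabilizer has full rank and contains the image of $\tau$, so it contains a maximal torus of $\LL$. Hence $y_0$ is $\LL$-conjugate to some $gz\in Z$. The tori $T$ and $gTg^{-1}$ are conjugate in the stabilizer of $gz$, so $gz\in N_\GG(T)z$.
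\end{proof}

\section{The Weil representation and the criteria}

For a function $\ph$ on $V$, put $\widehat\ph(v)=\sum_{y}\psi(-2(v,y))\ph(y)$. The Weil representation \cite{Ge} gives a unitary action $\omega$ of $\Sigma$ on these functions, commuting with $O(V)$:
\[
\omega(u(b))\ph(v)=\psi(bQ(v))\ph(v),\quad
\omega(h(t))\ph(v)=\chi(t)\ph(tv),\quad
\omega(w)\ph=g_V^{-1}\widehat\ph .
\]
Let $\mathcal F$ be the space of even functions, on which $-1\in\Sigma$ acts as $\chi(-1)$. For $a\neq0$ of type $\xi$, let $X_a=X_a(V)$ be the $\psi_a$-eigenspace of $U$ in $\mathcal F$. It consists of the even functions supported on vectors of norm $a$, and we identify it with the permutation module $\C[\E_\xi]$. Let $e_\rho$ be the central idempotent of an irreducible character $\rho$ of $\Sigma$, and put $X_{a,\rho}=e_\rho X_a$. If $\rho$ contains $\psi_a$, then
\begin{equation}\label{hom}
X_{a,\rho}\cong\mathrm{Hom}_\Sigma(\rho,\mathcal F)\quad\text{as $O(V)$-modules.}
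\end{equation}
The $\Sigma$-module generated by the delta function $\delta_0$ is a quotient of $\mathrm{Ind}_B^\Sigma\chi$, and it contains all the functions $\psi(bQ)$. So the constant function on $\E_\xi$ lies in $X_{a,\rho_\xi}$.

\begin{lem}\label{formula}
Let $\rho$ be generic or equal to $\rho_\xi$. Let $v_0$ be a unit $\psi_a$-eigenvector in a unitary representation affording $\rho$, and put $j_\rho(t)=\la h(t)wv_0,v_0\ra$. For $\ph\in X_a$ and $Q(x)=a$,
\begin{equation}\label{proj}
e_\rho\ph(x)=\frac{2\rho(1)}{q^2-1}\Bigl(\ph(x)+\frac{q}{2g_V}\sum_{t\neq0}\overline{j_\rho(t)}\,\chi(t)\,\widehat\ph(tx)\Bigr).
\end{equation}
Moreover $\sum_t|j_\rho(t)|^2<2$, and this sum is at most $(q-1)/q$ if $\rho$ is generic.
\end{lem}

\begin{proof}
The projection of $\mathcal F$ onto $X_{a,\rho}$ is $\rho(1)|\Sigma|^{-1}\sum_s\overline{\la sv_0,v_0\ra}\,\omega(s)$. Apply it to $\ph$ and evaluate at $x$. Each of the $2q$ elements $\pm u(b)$ contributes $\ph(x)$ to the sum, and the other elements of $B$ contribute $0$. The $q^2$ elements of $Uh(t)wU$ contribute equally. This proves \eqref{proj}. Schur orthogonality gives $2q+q^2\sum_t|j_\rho(t)|^2=q(q^2-1)/\rho(1)$, which implies both bounds.
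\end{proof}

If $W$ is totally singular and $\ph\in X_a(V)$, define $\ph_W\in X_a(W^\perp/W)$ by summing $\ph$ over the cosets of $W$ in $W^\perp$. The next result is our main tool.

\begin{prop}\label{tool}
Let $\ph\in X_a$, and suppose that $e_\rho\ph=0$ for some generic $\rho$.

\textup{(i)} If $Q(x)=a$, then $\max_{t\ne0}|\widehat\ph(tx)|\geq\dfrac{2q^m}{q-1}|\ph(x)|$.

\textup{(ii)} If the support of $\ph$ is perpendicular to a non-degenerate plane, then $\ph=0$.

\textup{(iii)} If $W$ is totally singular, then $e_\rho\ph_W=0$.
\end{prop}

\begin{proof}
(i) By the Cauchy--Schwarz inequality, $\sum_t|j_\rho(t)|\leq(q-1)/\sqrt q$. Now use \eqref{proj} and $|g_V|=q^{m+1/2}$.

(ii) Let $V=V_1\perp V_2$ with $\dim V_2=2$. Suppose that $\ph$ is supported on $V_1$ and $\|\ph\|=1$. Using the Weil representation $\omega_1$ of $V_1$, put $k(t)=\la\omega_1(h(t)w)\ph,\ph\ra$. This is a convex combination of the functions $j_{\rho'}$ of Lemma \ref{formula}, so $\sum_t|k(t)|^2<2$. Take the inner product of \eqref{proj} with $\ph$. Since $|g_{V_2}|=q$, we obtain the contradiction
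\[
1=\Bigl|\frac{q}{2g_{V_2}}\sum_t\overline{j_\rho(t)}k(t)\Bigr|\leq\frac{\sqrt2}2 .
\]

(iii) For $x\in W^\perp$ we have $\sum_{v\in W}\widehat\ph(t(x+v))=|W|\,\widehat{\ph_W}(tx+W)$. Also $g_V=|W|g_{W^\perp/W}$. Hence \eqref{proj} gives $(e_\rho\ph)_W=e_\rho\ph_W$.
\end{proof}

Applied to a single point, part (i) shows that $X_{a,\rho}\ne0$ for generic $\rho$ whenever $m\geq1$.

For the rest of this section let $m\geq3$. Scale the form so that $V$ has an orthonormal basis. Then $A=\Aut(L)$ is the semidirect product of $SO(V)$ with the group of field automorphisms, acting on coordinates.

\begin{lem}\label{decomp}
Let $a$ have type $\xi$, and let $D_\xi$ be the orthogonal complement of the constants in $X_{a,\rho_\xi}$. Then
\[
\C[\E_\xi]=\C\oplus D_\xi\oplus\bigoplus_{\rho\text{ generic}}X_{a,\rho},\qquad
\C[\E_0]\cong\C\oplus D_+\oplus D_-
\]
are decompositions into pairwise non-isomorphic irreducible $L$-modules. The module $D_{-\xi}$ does not occur in $\C[\E_\xi]$.
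\end{lem}

\begin{proof}
By Witt's lemma, the $O(V)$-orbit of a pair of distinct points $\la x\ra,\la y\ra$ with $Q(x)=Q(y)=a$ is determined by $\pm(x,y)$. The same holds for $L$, because $\la x,y\ra^\perp$ contains vectors of both types. So $L$ has rank $(q+3)/2$, all orbitals are symmetric, and $X_a$ is multiplicity free. The algebra $\mathrm{End}_L(X_a)$ is spanned by the identity, the all-one matrix and the compressions of the operators $\omega(h(t)w)$ to $X_a$. These act as scalars on each summand of the first decomposition, so each summand is irreducible or zero.

The $\chi$-eigenspace of $B$ in $\mathcal F$ is $\C\delta_0\oplus\C[\E_0]$. Frobenius reciprocity and \eqref{hom} give the second decomposition. As $L$ has rank $3$ on $\E_0$, the modules $D_\pm$ are non-zero and non-isomorphic. Finally, by \eqref{hom} the generic summands are the same $L$-modules for both types, so none of them is isomorphic to $D_{-\xi}$.
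\end{proof}

For a subgroup $M\leq A$, consider the following conditions.
\begin{itemize}
\item[$(S_\xi)$] $M$ fixes a non-zero vector of $D_\xi\subseteq\C[\E_\xi]$.
\item[$(G_\xi)$] For each generic $\rho$ there is an $M$-invariant $\ph\in\C[\E_\xi]$ with $e_\rho\ph\neq0$.
\end{itemize}
We call $M$ \emph{full} if it satisfies both conditions for both signs. Each condition passes to subgroups.

\begin{lem}\label{contain}
Let $L\leq G\leq A$ and $G=LM$, and let $P$ be the stabilizer in $G$ of a point of $\E_\xi$. Then $1_P^G\leq1_M^G$ if and only if $M$ satisfies $(S_\xi)$ and $(G_\xi)$. In particular, containment fails if $M\cap L$ has fewer than $(q+3)/2$ orbits on $\E_\xi$.
\end{lem}

\begin{proof}
The irreducible $G$-submodules of $\C[\E_\xi]$ are the sums of the $G$-orbits of the $L$-summands, and they are pairwise non-isomorphic. Containment means that each of them has a non-zero $M$-fixed vector. Since $M$ is transitive on each orbit of summands, this holds exactly when the $M$-invariant functions have non-zero projection to every $L$-summand. In that case $M\cap L$ fixes a non-zero vector in each of the $(q+3)/2$ summands.
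\end{proof}

\begin{lem}\label{transfer}
If $q$ is not a square, then $(G_+)$ and $(G_-)$ are equivalent.
\end{lem}

\begin{proof}
Choose $a,a'\in\F_p^*$ of different types. The group $A$ acts on $\mathcal F$, preserves $X_a$ and $X_{a'}$, and normalizes $\omega(\Sigma)$, on which it induces field automorphisms. Let $\mathcal F_0$ be the fixed space of $M_0=M\cap SO(V)$. Let $\rho$ be generic and let $C$ be its stabilizer in $M/M_0$, a cyclic group of odd order. Summing over the cosets of $C$ shows that $e_\rho X_a^M\neq0$ if and only if $C$ fixes a non-zero vector of $e_\rho\mathcal F_0\cap X_a$.

Extend $\rho$ to a representation $\tilde\rho$ of $\Sigma\rtimes C$. Then $e_\rho\mathcal F_0$ is the tensor product of $\tilde\rho$ with a $C$-module. So it suffices to show that $C$ acts by the same character on the $\psi_a$-eigenline and the $\psi_{a'}$-eigenline of $\tilde\rho$. Conjugation by $\mathrm{diag}(a'/a,1)$ is an automorphism of $\Sigma\rtimes C$ which centralizes $C$, fixes $\rho$, and carries one of $\psi_a,\psi_{a'}$ to the other. It multiplies $\tilde\rho$ by a character $\zeta$ of $C$. Its square is inner, so $\zeta^2=1$ and hence $\zeta=1$. The claim follows.
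\end{proof}

The next lemma is the familiar divisibility property of tight sets and $m$-ovoids; compare \cite{BKLP}.

\begin{lem}\label{sing}
Suppose that $(S_\xi)$ fails, and let $O\subseteq\E_0$ be $M$-invariant. Then
\[
|O\cap x^\perp|=\frac{q^{m-1}+\xi}{q^m+\xi}\,|O|\qquad\text{for all }\la x\ra\in\E_\xi .
\]
In particular $\theta_\xi$ divides $|O|$, and $\theta_\xi$ divides $|M|$.
\end{lem}

\begin{proof}
Perpendicularity defines an $A$-map $\C[\E_0]\to\C[\E_\xi]$, whose image lies in $\C\oplus D_\xi$ by Lemma \ref{decomp}. The image of the characteristic function of $O$ is $M$-invariant, hence constant. Its value follows by double counting, since $x^\perp$ contains $(q^m-\xi)(q^{m-1}+\xi)/(q-1)$ singular points. In lowest terms the displayed fraction has denominator $\theta_\xi$.
\end{proof}

Lemma \ref{sing} and Proposition \ref{tool}(i) give the following. For $q=3$, part (ii) is essentially contained in \cite[Corollary 5.2]{TV}.

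\begin{cor}\label{short}
\textup{(i)} If $M$ has an orbit of length less than $[m]$ on $\E_0$, then $(S_+)$ and $(S_-)$ hold.

\textup{(ii)} If $M$ has an orbit of length at most $[m]$ on $\E_\xi$, then $(G_\xi)$ holds.
\end{cor}

\section{Main hypothesis and notation}

From now on $L$, $G$, $P$ and $M$ are as in Theorem \ref{main}, so $G=LM$. By Aschbacher's theorem \cite{As}, in the form given in \cite{KL}, the subgroup $M$ lies in one of the geometric classes $\mathcal C_1,\dots,\mathcal C_5,\mathcal C_7$ or in $\mathcal S$. In the last case $M$ is almost simple, and its socle $S<L$ is absolutely irreducible on $V$ and cannot be realized over a proper subfield. When proving $(S_\xi)$ or $(G_\xi)$ we may replace $M$ by any larger subgroup of $A$.

Put $\overline V=V\otimes\overline\F_q$, and let $F$ be the Frobenius map of $\overline V$ with fixed points $V$. We extend the elements of $M$ to semilinear maps of $\overline V$.

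\section{Character containment for almost simple groups of type $L$}

\subsection{Maximal subgroups in $\mathcal C$}

\subsubsection{The reducible subgroups $\mathcal C_1$}

\begin{prop}\label{c1}
Let $M\in\mathcal C_1$. Containment fails exactly when $M$ is parabolic or is the stabilizer of a point of type $-\xi$.
\end{prop}

\begin{proof}
If $M$ is the stabilizer of a point of type $\xi$, then it is conjugate to $P$. For type $-\xi$, containment fails by Lemma \ref{decomp}.

Let $M$ stabilize $V=V_1\perp V_2$, where $\dim V_1\geq3$ is odd and $\dim V_2\geq2$. The points of $V_1$ give $(G_\pm)$ by Proposition \ref{tool}(ii). The singular points of $V_1$ are all perpendicular to $V_2$, so Lemma \ref{sing} gives $(S_\pm)$.

Let $M$ stabilize a totally singular subspace $W$. By Witt's lemma, the stabilizer of $W$ in $SO(V)$ has at most two orbits on $\E_\xi$: the points in $W^\perp$ and the others. Given $\la y\ra\in\E_\xi$, there is a hyperbolic pair $e,e'\in y^\perp$ with $W=(W\cap\la e\ra)\oplus(W\cap\la e,e'\ra^\perp)$. Multiplying $e$ by a non-square and $e'$ by its inverse gives an element of $SO(V)\setminus L$ fixing $W$ and $y$. So $M\cap L$ also has at most two orbits, and Lemma \ref{contain} applies.
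\end{proof}

\subsubsection{The imprimitive subgroups $\mathcal C_2$}

\begin{prop}\label{c2}
Let $M\in\mathcal C_2$ be of type $O_k(q)\wr S_t$. Containment fails exactly when $(k,t,q,\xi)=(1,7,3,+)$.
\end{prop}

\begin{proof}
If $k\geq3$, then $t\leq q^{m-k}$. So the summands contain $t[k]<[m]$ points altogether, and Corollary \ref{short} shows that $M$ is full.

Let $k=1$, so that $q=p$. We may use the whole monomial group. The $n$ coordinate points and Lemma \ref{transfer} give $(G_\pm)$. There are vectors $x$ of both types supported on two coordinates, and a singular vector supported on three. Considering disjoint supports, we see that a proportion at least $\binom{n-2}3/\binom n3$ of the orbit of this singular point lies in $x^\perp$. This bound is $2/7>26/126$ for $n=7$, and at least $5/12>28/82$ for $n\geq9$. So Lemma \ref{sing} gives $(S_\pm)$ unless $(n,q)=(7,3)$.

In that case $(S_-)$ holds because $13\nmid|M|$. The plus points are the $42$ points of weight $2$ and the $336$ points of weight $5$. They form two orbits of $M\cap L=2^6{:}A_7$, so containment fails for $\xi=+$.
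\end{proof}

\subsubsection{The field extension subgroups $\mathcal C_3$}

\begin{prop}\label{c3}
Let $M$ be of type $O_{n/r}(q^r)$, where $r$ is prime and $n/r\geq3$. Then $M$ is full unless $q=r=3$, in which case containment fails for both types.
\end{prop}

\begin{proof}
Let $K=\F_{q^r}$, let $\Tr$ be its trace to $\F_q$, and write $n/r=2b+1$. We have $Q=\Tr Q_\sharp$ for a quadratic form $Q_\sharp$ over $K$. The function $Q_\sharp/Q$ is defined on non-singular points, and $M$ changes its values only by automorphisms of $K$.

There are $[n-r]$ points with $Q_\sharp=0$. Since $m<n-r<2m$, Zsigmondy's theorem and Lemma \ref{sing} give $(S_\pm)$.

For $c\in\F_q^*$, let $K_c$ be the $\F_q$-space $K$ with the form $c\Tr(z^2)$. Given $\ph\in X_a(K_c)$, define $\ph^*\in X_a(V)$ by $\ph^*(v)=\ph(z)$ if $Q_\sharp(v)=cz^2$, and $\ph^*(v)=0$ if there is no such $z$. We claim that $e_\rho\ph^*=(e_\rho\ph)^*$ for generic $\rho$. Let $Q(x)=a$, and let $\ep$ be the type of $x$ over $K$. Sort the vectors $y$ by their inner product $s$ with $x$ over $K$. For $d,t\ne0$, formula \eqref{count} gives
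\[
\sum_{Q_\sharp(y)=d}\psi(-2t(x,y))=\ep|K|^b\sum_{s^2=dQ_\sharp(x)}\psi(-2t\Tr s).
\]
So $\widehat{\ph^*}(tx)=0$ if $Q_\sharp(x)/c$ is a non-square. If $Q_\sharp(x)=cz^2$, then $\widehat{\ph^*}(tx)=\ep|K|^b\widehat\ph(tz)$ and $g_V=\ep|K|^bg_{K_c}$. The claim now follows from \eqref{proj}.

If $c/a\in\F_p$ and $\ph$ is $\Aut(K)$-invariant, then $\ph^*$ is $M$-invariant. So for each $a$ and each generic $\rho$ we seek such a $\ph$ with $e_\rho\ph\neq0$. If $r\ne p$, take $c=a/r$ and the characteristic function of $\{\pm1\}$. If $r=p\geq5$, take $c=a$ and any orbit of $\Aut(K)$; it has at most $pf\leq q$ points. In both cases Proposition \ref{tool}(i), applied in $K_c$, gives $e_\rho\ph\neq0$.

Let $r=p=3$ and $f\geq2$, and take $c=a$. Let $g$ be the cubing map of $K$. Then $g^f$ has order $3$ in $SO(K_c)\cong PGL_2(q)$, so it lies in a unique Sylow $3$-subgroup $R$, which $g$ normalizes. Identify $R$ with $\F_q$ so that $g^f$ corresponds to $1$; then $g$ acts on $R$ by cubing. Put $\beta=\gamma^3-\gamma$, where $\gamma$ generates a normal basis of $\F_q$ over $\F_3$. The character $\psi_\beta$ of $R$ is trivial on $g^f$ and has $f$ distinct conjugates under $g$.

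The module $X_{a,\rho}(K_c)$ is non-zero and orthogonal to the constants, so it has no non-zero $\Omega(K_c)$-fixed vector. Hence $R$ acts non-trivially on it. As $PGL_2(q)$ fuses the non-trivial characters of $R$, it contains a $\psi_\beta$-eigenvector $\ph_0\neq0$. The function $\ph=\sum_{i<f}g^i\ph_0$ is $g$-invariant, and the $\psi_\beta$-component of $e_\rho\ph$ is $\ph_0$. Thus $M$ is full.

Finally let $q=r=3$; this exception was found in \cite{TV}. Here $M\cap L=\Omega_{n/3}(27).3$. Its invariant functions are sums of functions $\ph^*$, where $c=\pm1$ and $\ph$ is fixed by an element of order $3$ in $SO(K_c)\cong S_4$. Let $\rho$ be the generic character. The space $K_c$ has three minus points, so by \eqref{hom} the module $X_{a,\rho}(K_c)$ is the irreducible $S_4$-module of degree $2$. Elements of order $3$ fix no non-zero vector in it. So $(G_\pm)$ both fail.
\end{proof}

\subsubsection{The subfield subgroups $\mathcal C_5$}

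\begin{prop}\label{c5}
Let $M$ be of type $O_n(q_0)$, where $q=q_0^r$ with $r$ prime. If $r$ is odd, then $M$ is full. If $r=2$, then containment fails for both types.
\end{prop}

\begin{proof}
After scaling the form, write $V=V'\otimes\F_q$ for an orthogonal space $V'$ over $\F_{q_0}$. If $r$ is odd, then $V'$ gives $q_0^{2m}\leq q^{m-1}$ non-singular points, of both types, and fewer singular points. Apply Corollary \ref{short}.

Let $r=2$, so that $SO(V')\leq M\cap L$. Fix $\delta\in\F_q\setminus\F_{q_0}$, and write $v=v_1+\delta v_2$ with $v_i\in V'$. The equation $Q(v)=a$ leaves $q_0$ possibilities for the Gram matrix of $(v_1,v_2)$. By Witt's lemma, independent pairs give at most $q_0$ orbits on $\E_\xi$. Dependent pairs give points of $V'$, hence at most two more orbits. Since $q_0+2<(q_0^2+3)/2$, Lemma \ref{contain} applies.
\end{proof}

\subsubsection{The tensor product subgroups $\mathcal C_4$ and $\mathcal C_7$}
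The following statement covers both classes, and also the twisted tensor products in $\mathcal S$.

\begin{prop}\label{tensor}
Let $\overline V=V_1\otimes\dots\otimes V_t$, $t\geq2$, be a tensor product of orthogonal spaces of dimensions $n_i\geq3$. Suppose that $F$ and $M$ preserve this decomposition, possibly permuting the factors. Then $M$ is full.
\end{prop}

\begin{proof}
A cycle of $F$ of length $d$ on the factors defines an orthogonal space over $\F_{q^d}$. The pure points of $V$ correspond to the choices of one point in each of these spaces. So there are $q^{\sum(n_i-1)}$ non-singular pure points, and both types occur. The pure points with all factors singular form a smaller non-empty invariant set. If $n\neq9$, then $\sum(n_i-1)\leq m-1$, and Corollary \ref{short} applies.

Let $n=9$. The singular set has $(q+1)^2$ or $q^2+1$ points, so $(S_\pm)$ hold. Let $\ph$ be the characteristic function of the pure vectors of norm $a$, and let $x$ be one of them. We bound $\widehat\ph(sx)$ for $s\neq0$.

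Suppose that $F$ fixes both factors, and write $x=x_1\otimes x_2$ over $\F_q$. Let $b_1$ represent the two square classes and put $b_2=a/b_1$. The support of $\ph$ is covered twice by the vectors $v_1\otimes v_2$ with $Q(v_i)=b_i$. Let $\ep_i$ be the type of $x_i$. By \eqref{count}, the number of $v_i$ with $(v_i,x_i)=z_i$ is $q-\ep_i$, with an extra term $\ep_iq$ when $z_i^2=b_iQ(x_i)$. On summing $\psi(-2sz_1z_2)$ the mixed terms vanish, and the extra terms occur for only one $b_1$. Hence
\[
|\widehat\ph(sx)|\leq q(q+1)^2+2q^2 .
\]

Suppose that $F$ swaps the factors. The support is now covered twice by the vectors $\pm v\otimes Fv$, where $v$ has a fixed norm over $\F_{q^2}$. Since $\sum_{z\in\F_{q^2}}\psi(-2sz^{q+1})=-q$, the same count gives $|\widehat\ph(sx)|\leq q(q^2+1)+2q^2$.

Both bounds are less than $2[4]$, so Proposition \ref{tool}(i) gives $(G_\pm)$.
\end{proof}

\subsection{Maximal subgroups in $\mathcal S$}

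\subsubsection{The exceptional embeddings}
If $n=7$, then by \cite[Table 8.40]{BHR} the socle $S$ is $G_2(q)$, or $Sp_6(2)$ with $q=p$, or $A_9$ with $q=3$. The orbit counts in the next proposition are known \cite{CC,GLMS}; we include a short proof.

\begin{prop}\label{dense}
Let $(S,n)$ be $(G_2(q),7)$, or let $p=3$ and $(S,n)$ be $(PSp_6(q),13)$ or $(F_4(q),25)$. Then containment fails for both types.
\end{prop}

\begin{proof}
Let $\GG$ be the corresponding simply connected algebraic group. Up to an automorphism of $S$, the weights of $\overline V$ are the short roots and $0$, each with multiplicity one. Let $z$ span the zero weight space. The stabilizer of $\la z\ra$ contains the normalizer of the maximal torus and the long root subgroups. It contains no short root subgroup, as it would otherwise be $\GG$. So it has codimension $n-1$, and its component group is $S_2$, $S_3$ or $S_3$, respectively.

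By Lemma \ref{closed}(i), $\GG z$ is the whole irreducible quadric $Q=Q(z)$. Hence $\GG$ is transitive on non-singular points. By the Lang--Steinberg theorem, $S$ has at most three orbits on $\E_+\cup\E_-$, and so at most two on each. Apply Lemma \ref{contain}.
\end{proof}

\begin{prop}\label{seven}
Let $n=7$ and $S=A_9$ or $Sp_6(2)$. Containment fails exactly when $q=3$ or $(q,\xi)=(5,+)$.
\end{prop}

\begin{proof}
For $Sp_6(2)$, the module $V$ is the $E_7$ root lattice modulo $p$. Let $q=3$. The $756$ lattice vectors of norm $4$ form one Weyl group orbit and are distinct modulo $3$. For $A_9$, the point spanned by $(1,1,-1,-1,0^5)$ in the fully deleted permutation module has an orbit of length $3\binom94=378$. So both groups are transitive on the $378$ plus points. Hence $(G_+)$ fails, and so does $(G_-)$ by Lemma \ref{transfer}.

Let $S=Sp_6(2)$ and $p\geq5$. The minimal vectors of the dual lattice give $28\leq[3]$ non-singular points, so $(G_\pm)$ hold. If $(S_\xi)$ fails, then $p^2-\xi p+1$ divides $|M|=2^9\cdot3^4\cdot5\cdot7$. This divisor is prime to $10$ and is not a multiple of $9$, so it divides $21$. Hence $(p,\xi)=(5,+)$. For $p=5$, the group $S$ has exactly two orbits on $\E_0$, of lengths $15\cdot126$ and $16\cdot126$; see \cite[\S3]{FLT} and \cite[\S1]{FX}. Since $(S_-)$ holds, Lemma \ref{decomp} shows that $(S_+)$ fails.
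\end{proof}

From now on $n\geq9$.

\subsubsection{Embedding of groups of Lie type in defining characteristic}\label{defchar}
Let $S$ be of Lie type in characteristic $p$; we regard ${}^2G_2(3)'$ as $L_2(8)$ and treat it later. By Steinberg's theorem \cite{St}, $\overline V$ is uniquely a tensor product of non-trivial restricted modules, twisted by distinct powers of the $p$-power map. For types $G_2$ and ${}^2G_2$ with $p=3$ we use the finer form of the theorem, with the special isogeny. By uniqueness, every factor is self-dual, hence orthogonal, as its dimension is odd. By uniqueness and Schur's lemma, $F$ and $M$ preserve the decomposition. In view of Proposition \ref{tensor}, we may assume that $\overline V=L(\lambda)$ is a restricted module for a simple algebraic group, with image $\GG<SO(\overline V)$.

A semilinear map normalizing $S$ is the product of a standard field automorphism of $L(\lambda)$ and a linear map. The linear map induces an automorphism of $S$ fixing $L(\lambda)$. By Steinberg's theorem, this is a product of inner, diagonal and graph automorphisms. So $F$ and $M$ normalize $\GG$.

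After conjugating and rescaling, we may therefore assume the following. The form is defined over $\F_p$, and $F=\sigma F_0$, where $F_0$ is the standard $q$-power map and $\sigma$ is an isometry over $\F_p$ inducing a graph automorphism, possibly trivial. We enlarge $M$ to the normalizer of $\GG$ in $A$. Modulo scalars it is generated by $\GG(q)=\GG^F$ and by field and graph automorphisms. Let $T$ be the standard maximal torus, and let $Z=\overline V{}^T$.

\begin{lem}\label{list}
Either $M$ is full, or $M$ is covered by Proposition \ref{dense}, or $M$ is contained in the normalizer of one of the following groups $\GG$.
\begin{itemize}
\item[(a)] $\GG$ has type $A_\ell$, $B_\ell$, $C_\ell$ $(\ell\geq3)$, $D_\ell$ $(\ell\geq5)$, $E_6$ or $E_7$, and $\overline V$ is the non-trivial composition factor of its Lie algebra.
\item[(b)] $\GG$ is symplectic, with natural module $N$ of dimension $k\geq8$, and $\overline V$ consists of the self-adjoint endomorphisms of $N$ of trace zero, modulo scalars.
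\item[(c)] $\GG$ is orthogonal, with natural module $N$ of dimension $k\geq5$, and $\overline V$ is described as in \textup{(b)}.
\item[(d)] $\GG$ has type $C_4$, $p=3$ and $n=41$.
\end{itemize}
In cases \textup{(a)--(d)}, the conditions $(S_\pm)$ hold.
\end{lem}

\begin{proof}
The highest weight points of $V$ are singular and form one $\GG(q)$-orbit. By the Bruhat decomposition, the non-perpendicular pairs of such points also form one orbit. The stabilizer of a pair contains a conjugate of $T^F$, of order at least $q-1$. Each pair spans a plane with $q-1$ non-singular points, of both types. So these planes give an invariant set of at most $|\GG(q)|<q^{\dim\GG}$ non-singular points. By Corollary \ref{short}, $M$ is full unless $n\leq2\dim\GG+1$.

The restricted modules in this range are listed in \cite[Theorems 4.4 and 5.1, Appendix A]{Lu}. For odd $p$, the self-dual ones of odd dimension $n\geq9$ with $\GG\neq SO(\overline V)$ are those in (a)--(d), those for $C_3$ and $F_4$ in Proposition \ref{dense}, and two more: $G_2$ with $n=27$ and $B_3$ with $n=35$. The last two are restrictions of (c) to $G_2<SO_7$ and $\mathrm{Spin}_7<SO_8$. These embeddings are defined over $\F_p$, so $M$ normalizes the larger group.

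In (a)--(d), every prime other than $p$ dividing $|\GG(q)|$ divides some $q^i-1$ with $i<m$. So neither $\theta_+$ nor $\theta_-$ divides the number of highest weight points.
\end{proof}

We use the following notation. An $F$-stable cocharacter $\tau$ of $T$ grades $V$. Let $W$ be the sum of the positive weight spaces. It is totally singular, and we identify $W^\perp/W$ with the weight zero part $V_0$. Let $\LL$ be the centralizer of $\tau$.

Suppose that a root $\alpha$ is a weight of multiplicity one and that no larger multiple of it is a weight. Then the weight spaces for $\pm\alpha$ generate a non-degenerate irreducible $3$-space $Y_\alpha$ for the corresponding subgroup of type $A_1$. This subgroup induces $SO(Y_\alpha)$ and fixes $Z\cap Y_\alpha^\perp$ pointwise. Its Weyl element $s_\alpha$ acts as $-1$ on the line $Z\cap Y_\alpha$.

\begin{prop}\label{adjoint}
In cases \textup{(a)} and \textup{(b)}, $M$ is full.
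\end{prop}

\begin{proof}
Here $\dim Z\geq3$ is odd, the non-zero weights are roots of multiplicity one, and $\sigma^2=1$. In (a) we let $\sigma$ act as an automorphism of the Lie algebra. Put $Z_0=Z^{F_0}$ and choose $\delta\neq0$ with $\delta^q=-\delta$. The set
\[
\mathcal O=V\cap\GG(\delta Z_0)
\]
is invariant under $M$ and under scalars. Let $\ph$ be the characteristic function of its vectors of norm $a$.

Let $J$ be a set of pairwise non-adjacent simple roots, each of them a weight and fixed by $\sigma$. Choose $\tau$ so that the roots of $\LL$ are $\pm J$. Let $Z_-$ be the sum of the $(-1)$-eigenspace of $\sigma$ on $Z$ and the lines $Z\cap Y_\alpha$ for $\alpha\in J$. Let $Z_+$ be its orthogonal complement in $Z$. Both spaces are non-degenerate and defined over $\F_p$. The space $Z_+$ is fixed pointwise by $\LL$ and $\sigma$. With $s=\prod_{\alpha\in J}s_\alpha$, the map $s\sigma$ acts as $-1$ on $Z_-$.

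By Lemma \ref{closed}, every vector $y$ in the support of $\ph_W$ lies in $V_0\cap\LL(\delta Z_0)$. For $z'\in Z_+\cap Z_0\subseteq V_0$ we therefore have $(y,z')\in\F_q\cap\delta\F_q=0$. So the support of $\ph_W$ is perpendicular to $Z_+\cap Z_0$.

By the Lang--Steinberg theorem there is $g\in\LL$ such that $g^{-1}F(g)$ represents $s$. For $z\in Z_-\cap Z_0$, the vector $g\delta z$ is then $F$-fixed, so it lies in $\mathcal O\cap V_0$. Hence $\ph_W\neq0$ if $a=\delta^2Q(z)$. By Proposition \ref{tool}(ii) and (iii), if $\dim Z_+\geq2$ then $(G_\xi)$ holds for the type of every non-zero $\delta^2Q(z)$.

If $\sigma\neq1$, then its fixed space on $Z$ has dimension at least $2$, and its $(-1)$-eigenspace is non-zero. When $\dim Z\geq5$, the latter is a line only in types $D_\ell$ and $E_6$, where $\sigma$ fixes a simple root. So whenever $\dim Z\geq5$ we can choose $J$ with $\dim Z_\pm\geq2$. Both types then occur in $Z_-\cap Z_0$, and $M$ is full. This includes $E_6(q)$, ${}^2E_6(q)$ and $E_7(q)$.

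Let $\dim Z=3$. Choose $J$ with $\dim Z_-=1$, and choose $z$ defined over $\F_p$. We obtain $(G_\xi)$ for one type, which suffices by Lemma \ref{transfer} unless $q$ is a square. If $q$ is a square, we have obtained the type of the non-squares, and it remains to treat the squares.

Regard $V$ as a space of endomorphisms of the natural module, modulo scalars, with the trace form; here we view $A_3$ as $D_3$. The remaining cases are listed below, with $p=5$ in the third and fifth rows. In each we take a diagonalizable $x$ with the given eigenvalues, so that $Q(x)\in\F_p^*$ is a square in $\F_q$. The vectors $e_+,e_+'$ and $e_-$ are eigenvectors for $1$ and $-1$, with $(e_+,e_+')=0$. In the presence of a form, flags are completed by taking perpendicular spaces.
\[
\begin{array}{c|c|c|c|c|c}
&x&\text{flag}&\nu\leq&\nu_0&m_0\\\hline
\mathfrak{so}_6^\pm&1,-1,0^4&\la e_+\ra&2+[2]^2&2&3\\
\mathfrak{so}_7,\mathfrak{sp}_6&1,-1,0,\dots&\la e_+\ra&2+[4]&2&5\\
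\mathfrak{sl}_5,\mathfrak{su}_5&1,-1,0^3&\la e_+\ra<\la e_+,\ker x\ra&2+4[3]+[3][2]&2&4\\
Sp_8&1^4,(-1)^4&\la e_+,e_+'\ra&2[4]+[4]^2&2[4]&4\\
Sp_{10}&1^2,(-1)^2,0^6&\la e_+\ra<\la e_+,e_-\ra&2[2]^2+4[2][6]+[6][4]&2[2]^2&7
\end{array}
\]
Choose $\tau$ to define the flag. Then $W^\perp$ consists of the endomorphisms preserving it, and $W$ of those which induce zero on its successive quotients. We have $\dim V_0=2m_0+1$. The number $\nu$ counts the flags of the given kind which are preserved by $x$; it is found by distributing their basis vectors among the eigenspaces. The number $\nu_0$ counts those on whose quotients $x$ or $-x$ induces the same scalars as $x$ does for the given flag.

Now let $\ph$ be the characteristic function of the conjugacy class of $x$. It is even and $M$-invariant. Counting pairs consisting of a conjugate of $x$ and a flag which it preserves gives
\[
\frac{\sum_y\ph_W(y)}{2\ph_W(x+W)}\leq\frac{\nu}{\nu_0}.
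\]
As $q\geq9$, in each row $\nu/\nu_0\leq[m_0]<q^{m_0}/(q-1)$. Proposition \ref{tool}(i) and (iii) complete the proof.
\end{proof}

\begin{prop}\label{symsq}
In cases \textup{(c)} and \textup{(d)}, $M$ is full.
\end{prop}

\begin{proof}
\emph{Case} (c) \emph{with $k\geq7$.} The self-adjoint endomorphisms of trace zero supported on a non-degenerate plane of $N$ form a non-degenerate plane of $V$. Together these contain at most $[k][k-1]<[2k-1]\leq[m]$ points. Apply Corollary \ref{short}.

\emph{Case} (c) \emph{with $k=6$, and case} (d). Here $p=3$, and $n=19$ or $41$. All weights have multiplicity one. In standard coordinates they are $0$ and $\pm\ep_i\pm\ep_j$, together with $\pm2\ep_i$ in the first case and $\pm\ep_1\pm\ep_2\pm\ep_3\pm\ep_4$ in the second. Take $\tau=(1,1,0)$ and $\tau=(3,2,2,1)$, respectively; the first is $F$-stable for both signs of $N$. Then $\LL$ has just two roots $\pm\alpha$, and $Z\subseteq Y_\alpha$. The weight $2\ep_3$, respectively $\ep_1-\ep_2-\ep_3+\ep_4$, also vanishes on $\tau$. So $\dim V_0\geq5$.

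Let $\ph$ be the characteristic function of the vectors of norm $a$ in $V\cap\GG Z$. By Lemma \ref{closed}, $\ph_W$ is supported on $Y_\alpha$. It is non-zero for every $a\neq0$, since $\LL Z$ contains all non-singular vectors of $Y_\alpha$. Proposition \ref{tool}(ii) and (iii) give $(G_\pm)$.

\emph{Case} (c) \emph{with $k=5$.} Here $p=5$ and $m=6$. Let $\ph$ be the characteristic function of the elements of norm $a$ supported on an anisotropic plane of $N$. Let $x$ be one of them, supported on $H$, and put $N'=H^\perp$. Identify $H$ with $\F_{q^2}$, carrying the norm form. Its self-adjoint endomorphisms of trace zero are the maps $z\mapsto cz^q$. As $q\equiv1\pmod4$, the $q+1$ of them of norm $a$ form one orbit under conjugation by $O(H)$ and negation. So the support of $\ph$ is covered four times by the elements $\pm\pi x\pi^*$, where $\pi\colon H\to N$ runs over the isometric embeddings.

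Write $\pi=\pi_1+\pi_2$ with $\pi_1\colon H\to H$ and $\pi_2\colon H\to N'$. The inner product $(x,\pi x\pi^*)=\tr(x\pi_1x\pi_1^*)$ is a non-degenerate quadratic form in $\pi_1$. Given $\pi_1$, the map $\pi_2$ must induce on $H$ the form $R(v)=Q(v)-Q(\pi_1v)$. By \eqref{count}, the number of such maps is
\[
q^3-q+\begin{cases}0&\text{if $R$ has rank }2,\\ q^2+\ep(R)q^3&\text{if $R$ has rank }1,\\ q^2&\text{if }R=0,\end{cases}
\]
where $\ep(R)$ is the type in $N'$ of the non-zero values of $R$.

We sum $\psi(s\tr(x\pi_1x\pi_1^*))$, $s\neq0$, with these weights. The constant term gives a Gauss sum, and contributes $(q^3-q)q^2$ in absolute value. Each of the $q+1$ points of $H$ lies in the radical of $R$ for $q(q+1)$ maps $\pi_1$, so the terms $q^2$ contribute at most $q^3(q+1)^2$. The terms $\ep(R)q^3$ cancel. Indeed, multiplication by an element $\delta\ne0$ with $\delta^q=-\delta$ is a similarity of $H$ with non-square multiplier, and it anticommutes with $x$. Conjugating $\pi_1$ by it preserves the trace and reverses $\ep(R)$.

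The sum is therefore at most $2q^5+2q^4$ in absolute value. Hence $|\widehat\ph(tx)|\leq q^5+q^4<2[6]$ for $t\neq0$, and Proposition \ref{tool}(i) gives $(G_\pm)$.
\end{proof}

\subsubsection{Embedding of alternating groups}

\begin{prop}\label{alt}
Let $q=p$, and let $V$ be the fully deleted permutation module of $S_k$, of odd dimension $n\geq9$. Then the image of $S_k$ in $A$ is full.
\end{prop}

\begin{proof}
The roots $\ep_i-\ep_j$ give $\binom k2\leq\binom{n+2}2$ non-singular points. This number is at most $[m]$ unless $(k,p)=(10,3)$. In that case a fixed root $x$ has inner product $0,1,-1$ with $56,17,17$ roots. So the characteristic function $\ph$ of the roots satisfies $\widehat\ph(\pm x)=39<81$, and Proposition \ref{tool}(i) applies. By Lemma \ref{transfer}, $(G_\pm)$ always hold.

If $p\geq5$, there are vectors of both types supported on three coordinates and a singular vector supported on four. If $p=3$, the same holds with three and four interchanged. The proportion of permutations making the two supports disjoint is at least $\binom{k-3}4/\binom k4$. This increases with $k$, and equals $1/6$, $7/33$, $33/91$ for $k=10,11,15$. These values exceed $(p^3+1)/(p^4+1)$ for $p\geq7$, $p\geq5$, $p\geq3$, respectively. Since $n$ is odd, Lemma \ref{sing} gives $(S_\pm)$ unless $p=3$ and $k=10$ or $14$. In those cases the singular vectors $(1^9,0)$ and $(1^{12},0^2)$ give orbits of lengths $10<[4]$ and $91<[6]$.
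\end{proof}

\subsubsection{The remaining embeddings}
Now suppose that $S$ is not of Lie type in characteristic $p$, and is not an alternating group on its fully deleted permutation module. By Corollary \ref{short}, we may assume that
\begin{equation}\label{big}
|\Aut(S)|\geq[m]>3^{m-1}.
\end{equation}
This forces $n\leq250$. Indeed, suppose that $n>250$. For sporadic groups, $|\Aut(S)|<3^{124}$. For $A_k$ we may assume $k>40$, and then $n\geq k(k-5)/4$ by \cite[Theorem 7]{Ja}, so $k!<3^{m-1}$. For groups of Lie type, the degree bounds of \cite{LS} give $|\Aut(S)|\leq n^{3\log_2n}<3^{m-1}$. So the tables of Hiss and Malle \cite{HM}, which list all absolutely irreducible representations of these groups of degree at most $250$, apply.

The number $q^{2m}$ of non-singular points is odd. Hence
\begin{equation}\label{odd}
\text{some orbit of $M$ on non-singular points has length at most }|\Aut(S)|_{2'} .
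\end{equation}

\begin{prop}\label{psl2}
If $S=L_2(r)$ with $p\nmid r$, then $M$ is full.
\end{prop}

\begin{proof}
Since $V$ is self-dual of odd degree, either $n=r$, or $r\equiv1\pmod4$ and $n=(r+1)/2$, or $r$ is even and $n=r\pm1$. If $n=r$, then $V$ is the deleted permutation module on the projective line and $M\leq S_{r+1}$, so Proposition \ref{alt} applies. If $r=8$, then $q\geq13$ by \cite[Table 8.59]{BHR}, and \eqref{big} fails. Otherwise \eqref{big} leaves $r=17$ with $q\leq13$, and the triples
\begin{align*}
(r,q,m)={}&(16,3,7),\ (16,3,8),\ (25,3,6),\ (25,7,6),\\
&(29,3,7),\ (29,5,7),\ (37,3,9),\ (41,3,10).
\end{align*}
For these triples neither $\theta_+$ nor $\theta_-$ divides $|\Aut(S)|$. The same is true for $r=17$, where $|\Aut(S)|=2^5\cdot3^2\cdot17$: the numbers $(q^2+1)/2$ and $(q^4+1)/2$ differ from $17$, and their prime factors are $1$ modulo $4$. So $(S_\pm)$ hold.

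For $r=16$, \eqref{odd} gives a non-singular orbit of length at most $255$. For odd $r$, the fixed space of a Sylow subgroup of order $r$ is a non-singular point, giving an orbit of length at most $r+1\leq[m]$. By Lemma \ref{transfer}, only $(r,q)=(17,9)$ remains. Here the restriction of $V$ to a cyclic subgroup of order $8$ is the regular module plus the character of order $2$. So this subgroup acts by scalars on a non-degenerate plane. We obtain orbits of both types of length at most $4896/8<[4]=820$.
\end{proof}

\begin{prop}\label{rest}
In all the remaining cases, $M$ is full.
\end{prop}

\begin{proof}
For $n=9,11$, the only socle left in \cite[Tables 8.59 and 8.75]{BHR} is $L_3(3)$ with $(n,q)=(11,13)$, and it fails \eqref{big}. Let $n\geq13$. Inspecting the corrected table in \cite{HM} for simple groups, odd degree, odd characteristic and indicator $+$, we find that every case satisfying \eqref{big} appears in Table \ref{tX}. In these cases $q$ is prime, except that $q=9$ occurs for $J_2$ and $PSp_4(5)$.

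\begin{table}[ht]
\caption{The remaining socles, with bounds for a non-singular orbit}\label{tX}
\begin{tabular}{c|c|r|l}\hline
$n$&$q$&$[m]\geq$&$S$ (bound)\\\hline
13&&364&$A_7$, $A_8$ (315), $L_3(3)$ (351)\\
13&$\geq9$&66430&$J_2$ $(*)$, $PSp_4(5)$ $(*)$\\
15&&1093&$A_7$ (315), $U_4(2)$ (405), $L_3(4)$ (945)\\
15&$\geq5$&19531&$Sp_6(2)$ (2835)\\
19&&9841&$L_3(4)$ (945)\\
21&&29524&$A_8$ (315), $A_9$, $Sp_6(2)$ (2835), $M_{22}$ (3465),\\
&&&$U_3(5)$ (23625), $U_4(3)$ (25515), $U_6(2)$ $(*)$, $McL$ $(*)$\\
21&$5$&2441406&$HS$ (86625)\\
23&&88573&$Co_2$ $(*)$, $Co_3$ $(*)$\\
23&$\geq5$&12207031&$M_{24}$ (239085)\\
25&&265720&${}^3D_4(2)$ (154791)\\
27&&797161&$Sp_6(2)$ (2835)\\
35&&64570081&$\Omega_8^+(2)$ (127575), $Sp_8(2)$ (722925)\\\hline
\end{tabular}
\end{table}

Suppose that $(S_\xi)$ fails. Put $e=m$ if $\xi=-$ and $e=2m$ if $\xi=+$. Let $e'$ be the largest prime divisor of $e$, and let $\Pi$ be the part of $|\Aut(S)|$ made of primes congruent to $1$ modulo $e$. By Lemma \ref{sing}, $\Pi>1$ and $\Phi_e(q)\leq e'\Pi$. In the table, $\Pi>1$ only for $e=6,12$ with $\Pi\leq13$, for $e=10$ with $\Pi=11$, and for $e=11,22$ with $\Pi=23$. Now $\Phi_{12}(q)\geq73$, $\Phi_{10}(q)\geq61$ and $\Phi_{11}(q),\Phi_{22}(q)>253$. So $e=6$ and $q\leq5$. Then $\theta_-$ is $364$ or $3906$, and neither divides $|\Aut(S)|$ for $S=A_7,A_8,L_3(3)$. This contradiction proves $(S_\pm)$.

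The numbers in parentheses come from \eqref{odd}. With Corollary \ref{short} and Lemma \ref{transfer} they give $(G_\pm)$. For the starred groups we construct invariant sets of at most $[m]$ non-singular points, of both types when $q=9$. We use standard data from \cite{Atlas,CS,ABC}.

$(i)$ $S=PSp_4(5)$. Here $V$ is a Weil module, realized on the even functions on $\F_5^2$. Each of the $156$ transvection subgroups has a non-degenerate fixed space of dimension $3$. This gives at most $156q^2<[6]$ points, of both types.

$(ii)$ $S=J_2$, with $q=9$. Each of the $315$ central involutions has Brauer character value $-3$, so its fixed space $Y$ has dimension $5$. The centralizer $2^{1+4}{:}A_5$ has orbits of lengths $1,5,10$ on the linear characters of $2^{1+4}$. If $2^{1+4}$ is trivial on $Y$, then the points of $Y$ have orbits of length at most $|\Aut(S)|/32=37800$. Otherwise $Y$ is the orthogonal sum of five eigenlines. The planes spanned by two of them give at most $315\cdot10\cdot10=31500$ points. Both types occur in either case.

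$(iii)$ $S=U_6(2)$, with $q=3$. Each of the $693$ transvections generates the centre of an extraspecial group $2^{1+8}$. So its $(-1)$-eigenspace has dimension $16$, and its fixed space has dimension $5$. Taking the $36$ minus points of each fixed space gives at most $24948$ points.

$(iv)$ $S=McL$, with $q=3$ or $5$. Here $V$ is the only non-trivial irreducible module of dimension at most $22$. The adjacency matrix $\Gamma$ of the McLaughlin graph has eigenvalues $112,2,-28$ with multiplicities $1,252,22$. So the form $2I-\Gamma$ has rank at most $22$ on the vectors of $\F_p^{275}$ with coordinate sum zero. Let $Y$ be the quotient by the radical. It is self-dual and is spanned by differences of vertices, each of which is negated by some element of $S$. So $Y$ has no trivial quotient or submodule. The difference of two non-adjacent vertices has norm $4$. Hence $Y\cong V$, and these differences give at most $275\cdot162/2=22275$ non-singular points.

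$(v)$ $S=Co_2$, or $S=Co_3$ with $p\geq5$. Here $V$ is the reduction of the sublattice of the Leech lattice perpendicular to a vector of norm $4$ or $6$. Its vectors of norm $4$ give at most $46575$ or $37950$ non-singular points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{contain}, containment holds for both types whenever $M$ is full. Propositions \ref{c1}--\ref{tensor} treat the geometric subgroups and give Table \ref{tC}. Propositions \ref{dense} and \ref{seven} give Table \ref{tS}, and they cover all $M\in\mathcal S$ with $n=7$. Every other $M\in\mathcal S$ is full, by Subsection \ref{defchar} and Propositions \ref{alt}--\ref{rest}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{As} M. Aschbacher, \emph{On the maximal subgroups of the finite classical groups}, Invent. Math. \textbf{76} (1984), 469--514.
\bibitem{AGM} M. Aschbacher, R. Guralnick and K. Magaard, \emph{Rank $3$ permutation characters and primitive groups of low genus}, preprint, as cited in \cite{TV}.
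\bibitem{BKLP} J. Bamberg, S. Kelly, M. Law and T. Penttila, \emph{Tight sets and $m$-ovoids of finite polar spaces}, J. Combin. Theory Ser. A \textbf{114} (2007), 1293--1314.
\bibitem{BHS} E. Bannai, S. Hao and S.-Y. Song, \emph{Character tables of the association schemes of finite orthogonal groups acting on the nonisotropic points}, J. Combin. Theory Ser. A \textbf{54} (1990), 164--200.
\bibitem{BHR} J. Bray, D. Holt and C. Roney-Dougal, \emph{The maximal subgroups of the low-dimensional finite classical groups}, Cambridge University Press, 2013.
\bibitem{CC} A. Cohen and B. Cooperstein, \emph{The $2$-spaces of the standard $E_6(q)$-module}, Geom. Dedicata \textbf{25} (1988), 467--480.
\bibitem{Atlas} J. Conway, R. Curtis, S. Norton, R. Parker and R. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.
\bibitem{CS} J. Conway and N. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.
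\bibitem{FLT} T. Feng, W. Li and R. Tao, \emph{On $m$-ovoids of finite classical polar spaces with an irreducible transitive automorphism group}, arXiv:2208.13023.
\bibitem{FX} T. Feng and Q. Xiang, \emph{On subgroups of finite classical groups with exactly two orbits on singular or isotropic points}, arXiv:2310.09460.
\bibitem{FGM} D. Frohardt, R. Guralnick and K. Magaard, \emph{Incidence matrices, permutation characters, and the minimal genus of a permutation group}, J. Combin. Theory Ser. A \textbf{98} (2002), 87--105.
\bibitem{Ge} P. G\'erardin, \emph{Weil representations associated to finite fields}, J. Algebra \textbf{46} (1977), 54--101.
\bibitem{GLMS} R. Guralnick, M. Liebeck, D. Macpherson and G. Seitz, \emph{Modules for algebraic groups with finitely many orbits on subspaces}, J. Algebra \textbf{196} (1997), 211--250.
\bibitem{GH} S. Gurevich and R. Howe, \emph{A look at representations of $SL_2(\F_q)$ through the lens of size}, arXiv:2105.11008.
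\bibitem{HM} G. Hiss and G. Malle, \emph{Low-dimensional representations of quasi-simple groups}, LMS J. Comput. Math. \textbf{4} (2001), 22--63; corrigenda, \textbf{5} (2002), 95--126.
\bibitem{Ja} G. James, \emph{On the minimal dimensions of irreducible representations of symmetric groups}, Math. Proc. Cambridge Philos. Soc. \textbf{94} (1983), 417--424.
\bibitem{ABC} C. Jansen, K. Lux, R. Parker and R. Wilson, \emph{An atlas of Brauer characters}, Oxford University Press, 1995.
\bibitem{KL} P. Kleidman and M. Liebeck, \emph{The subgroup structure of the finite classical groups}, Cambridge University Press, 1990.
\bibitem{LS} V. Landazuri and G. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra \textbf{32} (1974), 418--443.
\bibitem{Le} G. Lehrer, \emph{The space of invariant functions on a finite Lie algebra}, Trans. Amer. Math. Soc. \textbf{348} (1996), 31--50.
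\bibitem{LPS} M. Liebeck, C. Praeger and J. Saxl, \emph{The maximal factorizations of the finite simple groups and their automorphism groups}, Mem. Amer. Math. Soc. \textbf{86} (1990), no. 432.
\bibitem{Lu} F. L\"ubeck, \emph{Small degree representations of finite Chevalley groups in defining characteristic}, LMS J. Comput. Math. \textbf{4} (2001), 135--169.
\bibitem{St} R. Steinberg, \emph{Representations of algebraic groups}, Nagoya Math. J. \textbf{22} (1963), 33--56.
\bibitem{TV} H. P. Tong-Viet, \emph{Rank $3$ permutation characters and maximal subgroups}, Forum Math. \textbf{25} (2013), 49--106; arXiv:0912.0873.
\end{thebibliography}

\end{document}
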